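\documentclass[10pt]{amsart}
\usepackage{fullpage,amssymb}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SD}{SD}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
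\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}

\title{A short proof of the classification of $2$-adic Tate modules\\ of elliptic curves over $\Q_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Elliptic curves, potentially crystalline representations, period maps}
\subjclass[2020]{11F80, 11G07, 14F30}

\begin{document}

\begin{abstract}
Castro-Moreno and Freitas determined the filtered $(\varphi,\Gal(K/\Q_2))$-modules attached to elliptic curves over $\Q_2$ with potentially good reduction. We give a short proof of their theorem that can be checked by hand. One trace computation handles all the nonabelian cases, and the potentially supersingular curves are found in the family $Y^2+TXY+Y=X^3$ by Hensel's lemma.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime and let $E/\Q_p$ be an elliptic curve that has good reduction over a finite Galois extension $K$. The representation $V_p(E)$ is encoded by the filtered $(\varphi,\Gal(K/\Q_p))$-module $D(E)$ representing $D^*_{pcris}(V_p(E))$, and one may ask which modules occur. The answer is due to Volkov~\cite{Vo01} for $p\geq5$, to Bosco~\cite{Bo} for $p=3$, and to Castro-Moreno and Freitas~\cite{CF} for $p=2$.

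The proof in~\cite{CF} has three stages. The fields $K$ are taken from the classification of inertial types in~\cite{DFV}. The matrices are then normalized one Galois group at a time, with the help of {\tt Magma}. Finally, following~\cite{Vo05}, a module is turned into a representation by the Colmez--Fontaine theorem, into a $2$-divisible group by a theorem of Liu, into an elliptic curve by Serre--Tate deformation theory and algebraization, and into a curve over $\Q_2$ by Volkov's descent criterion. We prove the same theorem without any of these ingredients. Tables~\ref{Ta:ab} and~\ref{Ta:nab} below are Table~1 of~\cite{CF} with its entries written out; their notation is explained, and matched with that of~\cite{CF}, in \S\ref{S:setup}--\S\ref{S:nab}.

\begin{theorem}\label{T:main}
A filtered $(\varphi,\Gal(K/\Q_2))$-module is isomorphic to $D(E)$ for some elliptic curve $E/\Q_2$ with potentially good reduction if and only if it is represented by a module in Table~\ref{Ta:ab} or Table~\ref{Ta:nab}. For a given field, different choices of the parameters give nonisomorphic modules.
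\end{theorem}

\begin{table}[ht]
\centering\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$e$ & $K$ & $a$ & $M(\varphi)$ & $M(x)$ & $\Fil^1$\\
\hline
$1$ & $\Q_2$ & $\pm1$ & $\diag(u,2/u)$ & $1$ & $K(\alpha e_1+e_2)$, $\alpha\in\{0,1\}$\\
 & & $0,\pm2$ & $\Pi_a$ & $1$ & $Ke_1$\\
\hline
$2$ & $\Q_2(\sqrt d)$, $d=-1,\pm2$ & $\pm1$ & $\diag(u,2/u)$ & $-1$ & $K(\alpha e_1+e_2)$, $\alpha\in\{0,1\}$\\
 & & $0,\pm2$ & $\Pi_a$ & $-1$ & $Ke_1$\\
\hline
$4$ & $\Q_2(\zeta_{16}\pm\zeta_{16}^{-1})$ & $\pm2$ & $\Pi_a$ & $\varepsilon(1-\frac a2\Pi_a)$ & $K(\sqrt2e_1+e_2)$\\
\hline
\end{tabular}
\smallskip
\caption{The modules with abelian Galois group. Here $\varepsilon=\pm1$.}\label{Ta:ab}
\end{table}

\begin{table}[ht]
\centering\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$e$ & $G=\Gal(K/\Q_2)$ & Inertia $I$ & Number of $K$ & $\ord x$ & $\ord xt$ & $M(x)$\\
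\hline
$3$ & $D_3$ & $C_3$ & $1$ & $3$ & $2$ & $[\zeta_3,0]$\\
$4$ & $D_4$ & $C_4$ & $2$ & $4$ & $2$ & $[\sqrt5,\sqrt{-3}]$\\
$6$ & $D_6$ & $C_6$ & $3$ & $6$ & $2$ & $[\zeta_6,0]$\\
$8$ & $\SD_{16}$ & $Q_8$ & $6$ & $4$ & $8$ & $[\varepsilon\sqrt{-3},\varepsilon\phi]$\\
$24$ & $\GL_2(\F_3)$ & $\SL_2(\F_3)$ & $8$ & $6$ & $8$ & $[\phi,\varepsilon\zeta_6]$\\
\hline
\end{tabular}
\smallskip
\caption{The modules with nonabelian Galois group. Here $\varepsilon=\pm1$, $M(\varphi)=\Pi_0$, $M(t)=1$, and $\Fil^1$ is any $G$-stable line. These lines form a $\PP^1(\Q_2)$.}\label{Ta:nab}
\end{table}

The main point is the construction of curves. We show that every line in the cohomology of the supersingular curve is, possibly after applying Frobenius, the Hodge line of \emph{exactly one} lift whose $j$-invariant is divisible by $2^6$. If the line is Galois stable, uniqueness forces this lift to descend to $\Q_2$.

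The statement about lifts is a special case of the fundamental domain for the period map of Gross and Hopkins~\cite[\S23]{GH}, a domain that also goes back to Laffaille. We prove it directly from a Picard--Fuchs equation, in the manner of Dwork and of Andr\'e~\cite[II.6.3]{An}. For $p>3$, Bisatt, Furio and Lombardo~\cite{BFL} compute the filtration of a given curve from its formal logarithm. Working with the field $\Q_2(E[3])$ is classical; see~\cite{ST,DD}. Our $G$-curves are a variant of Volkov's Galois pairs~\cite{Vo05}. From~\cite{CF} we keep the choice of basis, the change of sign by an unramified twist, and the treatment of ordinary curves.

In \S\ref{S:back} we state the standard facts on cohomology and reduction that we need. Besides these and local class field theory, we quote a count of local fields by Bayer and Rio and a theorem of Serre on ordinary curves. We find the fields in \S\ref{S:setup} and the modules in \S\ref{S:ab} and \S\ref{S:nab}. The supersingular curves are constructed in \S\ref{S:curves}.

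\section{Background}\label{S:back}

\subsection{Notation}
Throughout, $K/\Q_2$ is a finite Galois extension with group $G$, inertia group $I$, ring of integers $\cO_K$, maximal ideal $\fm$ and residue field $k$. Its maximal unramified subfield is $K_0$, with Frobenius $\sigma$. We normalize $v(2)=1$ and put $\Q_4=\Q_2(\zeta_3)=\Q_2(\sqrt5)$. The dihedral group $D_n$ has order $2n$.

An \emph{unfiltered module} is a two-dimensional $K_0$-vector space $D$ with a $\sigma$-semilinear bijection $\varphi$ and a commuting semilinear action of $G$. We write $M(f)$ for the matrix whose columns are the images under $f$ of a chosen basis $e_1,e_2$. A \emph{module} is a pair $(D,\ell)$, where $\ell$ is a $G$-stable line in $D_K=D\otimes_{K_0}K$; its filtration is $\Fil^0=D_K$, $\Fil^1=\ell$, $\Fil^2=0$. By Hilbert~90, the stable lines correspond to the lines in the $\Q_2$-plane $D_K^G$. A module and its base change to a larger Galois extension represent the same object, and we identify them.

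\subsection{Elliptic curves}
For an elliptic curve $A/k$ put $H(A)=H^1_{cris}(A/W(k))[1/2]$.

\begin{defn}
A \emph{$G$-curve} is an elliptic curve $A/k$ with a right action of $G$ on the scheme $A$ that preserves the origin and lies over the natural action on $\Spec k$.
\end{defn}

The absolute Frobenius commutes with every morphism of $\F_2$-schemes, so pullback makes $H(A)$ an unfiltered module when $A$ is a $G$-curve. A \emph{lift} of $A$ is an elliptic curve $\cE/\cO_K$ with an identification of its special fibre with $A$. Isomorphisms of lifts must reduce to the identity. We use the following facts.

\begin{itemize}
\item[(F1)] An endomorphism $f$ of $A/k$ acts on $H(A)$ with trace $\Tr f$ and determinant $\deg f$; see~\cite{KM}. If $\#k=2^s$, the Frobenius endomorphism acts as $\varphi^s$.
\item[(F2)] For each lift there is the Berthelot--Ogus isomorphism $H^1_{dR}(\cE_K/K)\simeq H(A)_K$, functorial in $\cE$ and in $K$; see~\cite[\S2]{BO}. The invariant differentials give the \emph{Hodge line} $\ell(\cE)\subset H(A)_K$.
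\item[(F3)] Let $E/\Q_2$ have a good model $\cE$ over $\cO_K$. The action of $G$ on $E_K$ extends to $\cE$ and makes the special fibre $A$ a $G$-curve. The crystalline comparison theorem (\cite[Theorem~6.2]{Fo}, \cite{Ts}) and its functoriality give $D(E)\simeq(H(A),\ell(\cE))$. This module is weakly admissible.
\item[(F4)] Let $E/\Q_2$ have potentially good reduction. Then $E$ has good reduction over $K$ if and only if $K(E[3])/K$ is unramified. In that case inertia acts on $E[3]\simeq A[3]$ through the action of $I$ on $A$; see~\cite[\S2]{ST}.
\end{itemize}

\section{Setup for $\Q_2$}\label{S:setup}

We say that $K$ is \emph{of type $e$} if $(G,I)$ is isomorphic to the pair in row $e$ of Table~\ref{Ta:nab}. Then $K_0=\Q_4$.

\begin{lemma}\label{L:groups}
The pairs in Table~\ref{Ta:nab} are, up to isomorphism, the pairs $(G,G\cap\SL_2(\F_3))$ with $G$ a nonabelian subgroup of $\GL_2(\F_3)$ not contained in $\SL_2(\F_3)$. Every cyclic quotient of such a group has order at most $2$.
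\end{lemma}
\begin{proof}
The maximal subgroups of $\GL_2(\F_3)$ are $\SL_2(\F_3)$, the Borel subgroups $D_6$ and the Sylow subgroups $\SD_{16}$. The proper nonabelian subgroups of the last two are $D_3$, $D_4$ and $Q_8=\SD_{16}\cap\SL_2(\F_3)$. A dihedral subgroup meets $\SL_2(\F_3)$ in its rotations, because $\SL_2(\F_3)$ has only one involution. The five abelianizations are $C_2$ or $C_2^2$.
\end{proof}

\begin{lemma}\label{L:fields}
Let $E/\Q_2$ have potentially good reduction. Then $E$ has good reduction over a Galois extension $K$ such that $I$ acts faithfully on the special fibre $A$, and either
\begin{itemize}
\item[(a)] $K$ is one of the six fields in Table~\ref{Ta:ab}, or
\item[(b)] $K$ is of type $e$ for some $e$, and $\#A(\F_4)=9$.
\end{itemize}
\end{lemma}
\begin{proof}
The determinant of $E[3]$ cuts out $\Q_4$. So inertia maps into $\SL_2(\F_3)$, and the full Galois group does not.

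Suppose that $\Q_2(E[3])/\Q_2$ is abelian. By the local Kronecker--Weber theorem, inertia acts on $E[3]$ through $\Gal(\Q_2(\mu_{2^\infty})/\Q_2)=\Z_2^\times\simeq C_2\times\Z_2$. Its image is an abelian $2$-subgroup of $\SL_2(\F_3)$, hence is cyclic of order $1$, $2$ or $4$. Let $K$ be the corresponding subfield of $\Q_2(\mu_{2^\infty})$. There are $1+3+2$ cyclic subfields of these degrees, namely those in Table~\ref{Ta:ab}.

Otherwise let $K=\Q_2(E[3])$. Since $G/I$ is cyclic, Lemma~\ref{L:groups} shows that $I=G\cap\SL_2(\F_3)$ and that $K$ is of type $e$ for some $e$.

In both cases (F4) gives good reduction and faithfulness. In the second case $A(\F_4)$ contains $A[3]$, and $\#A(\F_4)\leq9$ by the Hasse bound.
\end{proof}

The next lemma serves only to count the entries of the table.

\begin{lemma}\label{L:count}
There are exactly $1,2,3,6,8$ fields of type $3,4,6,8,24$, respectively.
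\end{lemma}
\begin{proof}
By~\cite[Table~10]{BR}, $\Q_2$ has exactly eight Galois extensions with group $\GL_2(\F_3)$. Each has $I=\SL_2(\F_3)$, since $G/I$ is cyclic and $I$ has a normal Sylow $2$-subgroup.

For $e\leq8$, the group $G$ has a unique cyclic subgroup of index $2$. Thus $K$ is the class field of a character $\chi$ of $F^\times$ of order $e$, where $F=\Q_2(\sqrt d)$ is determined by $K$. Let $\eta_F$ and $\eta$ be the quadratic characters of $\Q_2^\times$ attached to $F$ and $\Q_4$. Being of type $e$ means that $\det\Ind\chi=\eta$ and that the conjugate $\chi'$ of $\chi$ is $\chi^{-1}$ if $e\leq6$, and $\chi^3$ if $e=8$. As $\det\Ind\chi=\eta_F\cdot\chi|_{\Q_2^\times}$ and $\chi\chi'=\chi\circ\Nm$, these conditions read
\[
\chi|_{\Q_2^\times}=\eta\eta_F,\qquad F=\Q_4\ \text{ if } e\leq6,\qquad F\neq\Q_4\ \text{ and }\ \chi^4=\eta\circ\Nm\ \text{ if } e=8.
\]
By Hilbert~90, $F^\times/\Q_2^\times$ is isomorphic to the group of elements of norm $1$, which is $\mu(F)\times\Z_2$. For $F=\Q_4$ this group has $2,4,6$ characters of order $3,4,6$, and each field arises from two of them.

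For $e=8$ the conditions prescribe $\chi$ on $\Q_2^\times F^{\times4}$. They are consistent if and only if $\eta\eta_F(z^4)=\eta(\Nm z)$ whenever $z^4\in\Q_2^\times$. Modulo $\Q_2^\times$, such $z$ are generated by $\sqrt d$, or by $1+\sqrt{-1}$ when $d=-1$. In the first case the condition says that $v(d)$ is even, and in the second both sides equal $-1$. So $d=-5$ or $d=-1$, and there are $\#\Hom(F^\times/\Q_2^\times,\mu_4)=8$ or $16$ solutions. Each field arises from four of them, which gives $6$ fields.
\end{proof}

\begin{remark}
For each $e$, the nonabelian rows of~\cite[Table~1]{CF} are indexed by this same number of distinct fields of type $e$. The symbols $K_{e,i}$ and $K^{na}_{4,i}$ used there are therefore just an enumeration of the fields of type $e$. We neither use nor recompute their defining polynomials.
\end{remark}

\section{The abelian case: $e=1,2,4$}\label{S:ab}

\begin{defn}
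Let $K$ be a field in Table~\ref{Ta:ab}, so that $K_0=\Q_2$, and fix a generator $x$ of $G=I$. Put
\[
\Pi_a=\begin{pmatrix}0&-2\\1&a\end{pmatrix},
\]
and for odd $a$ let $u\in\Z_2^\times$ be the unit root of $Z^2-aZ+2$. Each row of Table~\ref{Ta:ab} then defines modules on $\Q_2e_1\oplus\Q_2e_2$.
\end{defn}

In the last row $M(x)^2=-1$, and the line is stable because $x$ multiplies $\sqrt2e_1+e_2$ by $\varepsilon(a/\sqrt2-1)$. In~\cite{CF} these modules are called $D_c(1,a,\alpha)$, $D_c(1,a)$, their twists by $D_{\varepsilon_d}$, and $D_{pc}(4,a,i,\varepsilon)$. The quartic fields agree because $\zeta_{16}\pm\zeta_{16}^{-1}$ is a root of $Z^4\mp4Z^2+2$.

\begin{proposition}\label{P:ab}
In case \textup{(a)} of Lemma~\ref{L:fields}, $D(E)$ is isomorphic to exactly one module of Table~\ref{Ta:ab} over $K$.
\end{proposition}
\begin{proof}
Write $D(E)=(D,\ell)$ with $D=H(A)$. Here $k=\F_2$, so $\varphi$ is induced by the Frobenius endomorphism $\pi$ of $A$, and $\pi^2-a\pi+2=0$ with $|a|\leq2$. If $e=2$, then $x$ acts on $A$ as $-1$. If $e=4$, it acts as a square root of $-1$ in $\End(A)\otimes\Q=\Q(\pi)\simeq\Q(\sqrt{a^2-8})$. This forces $a=\pm2$ and $x=\varepsilon(1-\frac a2\pi)$. Both $a$ and $\varepsilon$ are invariants of $D$.

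If $a$ is even, then $\Q_2[\varphi]$ is a quadratic field, and a basis $e_1,\varphi e_1$ gives the matrices in the table. The group $\Q_2[\varphi]^\times$ acts by automorphisms of $D$ and is transitive on the lines of $D_K^G$. So we can move $\ell$ to the line in the table.

If $a$ is odd, choose a basis with $M(\varphi)=\diag(u,2/u)$. Weak admissibility excludes $\ell=Ke_1$. As $M(x)$ is scalar, $\ell=K(\alpha e_1+e_2)$ with $\alpha\in\Q_2$. Rescaling $e_1$ gives $\alpha=0$ or $1$, according to whether or not $\ell$ is stable under $\varphi$.
\end{proof}

\begin{proposition}\label{P:ord}
Every module in Table~\ref{Ta:ab} with $a$ odd comes from an elliptic curve over $\Q_2$.
\end{proposition}
\begin{proof}
Let $E/\Q_2$ have good ordinary reduction. By~\cite[IV, A.2.4]{Se}, $V_2(E)$ is a sum of two characters if and only if $E$ has complex multiplication over $\overline{\Q}_2$. Since $D^*_{cris}$ is fully faithful, this is the case $\alpha=0$. The curves
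\[
Y^2+XY=X^3-X^2-2X-1\qquad\text{and}\qquad Y^2+XY=X^3+X^2+1
\]
have good reduction with $a=1$. The first has $j=-3375$ and complex multiplication. The second has $j=-5^6/557\notin\Z$, so it has none. Their twists by $5$ give $a=-1$. Twisting these four curves by $d\in\{-1,\pm2\}$ leaves them unchanged over $\Q_2(\sqrt d)$ and composes the action of $x$ with $-1$. By (F3) this gives the modules with $e=2$.
\end{proof}

\section{The nonabelian case: $e=3,4,6,8,24$}\label{S:nab}

Write a bar for $\sigma$ on $\Q_4$. Put $\Pi=\Pi_0$, $\phi=\frac{1+\sqrt5}2$, $\zeta_6=\frac{1+\sqrt{-3}}2$, $\zeta_3=\zeta_6^2$, and
\[
[\lambda,\mu]=\begin{pmatrix}\lambda&-2\bar\mu\\ \mu&\bar\lambda\end{pmatrix}\qquad(\lambda,\mu\in\Q_4).
\]
These are exactly the matrices $M$ over $\Q_4$ with $M\Pi=\Pi\overline M$. For $M=[\lambda,\mu]$ we have
\begin{equation}\label{E:inv}
\det M=\lambda\bar\lambda+2\mu\bar\mu,\qquad \Tr M=\lambda+\bar\lambda,\qquad \Tr M\Pi=-2(\mu+\bar\mu).
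\end{equation}

\begin{defn}
Let $K$ be of type $e$. Fix generators $x\in I$ and $t\notin I$ of $G$ such that $t^2=1$ and $x$, $xt$ have the orders shown in Table~\ref{Ta:nab}. The modules of Table~\ref{Ta:nab} are $\Q_4e_1\oplus\Q_4e_2$ with $M(\varphi)=\Pi$, $M(t)=1$, the given $M(x)$, and any $G$-stable line.
\end{defn}

That these matrices satisfy the relations of $G$ will also follow from \S\ref{SS:converse}.

\begin{remark}
These are the modules $D_{pc}(e,0,\dots)$ of~\cite{CF}, whose generators are of the above kind, with $y=txt$ and $M(y)=\overline{M(x)}$. The parameter $\alpha$ used there runs through the stable lines, as follows. For $e=3,6$, with $x(\sqrt[3]2)=\zeta_3\sqrt[3]2$ and $t(\sqrt[3]2)=\sqrt[3]2$, both generators have scalar matrices in the basis $e_1,\sqrt[3]4\,e_2$, respectively $e_1,\sqrt[3]2\,e_2$, of $D_K$. So the stable lines are those with coordinate in $\PP^1(\Q_2)$ in that basis. For $e=4,8,24$, the line $Ke_1$ is not stable, and $K(\alpha e_1+e_2)$ is stable if and only if
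\[
t(\alpha)=\alpha\qquad\text{and}\qquad x(\alpha)=\frac{\bar\lambda\alpha+2\bar\mu}{\lambda-\mu\alpha},\qquad\text{where }M(x)=[\lambda,\mu].
\]
Such an $\alpha$ is automatically fixed by the central involution, whose matrix is $-1$. These are the conditions in~\cite{CF}.
\end{remark}

\begin{lemma}\label{L:H90}
Let $R=\Q_2[\Pi]\simeq\Q_2(\sqrt{-2})$. Two matrices $[\lambda,\mu]$ with the same invariants~\eqref{E:inv} are conjugate under $R^\times$. If $[\lambda,\mu]\notin R$, its centralizer in $R^\times$ is $\Q_2^\times$.
\end{lemma}
\begin{proof}
The matrix $J=[\sqrt5,0]$ anticommutes with $\Pi$, and $[\lambda,\mu]=r+sJ$ for unique $r,s\in R$. The two traces determine $r=\frac12[\lambda+\bar\lambda,\mu+\bar\mu]$. The determinant is $\Nm r-5\Nm s$, so it then determines $\Nm s$. Conjugation by $\beta\in R^\times$ fixes $r$ and multiplies $s$ by $\beta/\beta'$, where $\beta'$ is the conjugate of $\beta$ over $\Q_2$. This proves the second claim, and the first follows from Hilbert~90.
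\end{proof}

\begin{proposition}\label{P:nab}
Let $K$ be of type $e$, and let $A$ be a $G$-curve with $\#A(\F_4)=9$ on which $I$ acts faithfully. Then $H(A)$ is isomorphic to the unfiltered module in row $e$ of Table~\ref{Ta:nab}. For $e=8,24$ the sign is determined by $\Tr(xt\varphi)=-2\varepsilon$. Distinct stable lines in $H(A)_K$ give nonisomorphic modules.
\end{proposition}
\begin{proof}
The Frobenius endomorphism of $A$ has trace $-4$ and degree $4$, so it is $-2$. Hence $\varphi^2=-2$. Take $e_1\neq0$ fixed by $t$ and put $e_2=\varphi e_1$. This is a basis with $M(t)=1$ and $M(\varphi)=\Pi$. Since $x$ commutes with $\varphi$, its matrix $M$ satisfies $M\Pi=\Pi\overline M$. The linear map $xt\varphi$ has matrix $M\Pi$.

By (F1), an element of $I$ of order $m$ has determinant $1$ and trace $\zeta_m+\zeta_m^{-1}$ on $H(A)$. This gives $\det M$ and $\Tr M$. Moreover $\det M\Pi=2$ and $(M\Pi)^2=-2M\overline M$, where $M\overline M$ is the matrix of $(xt)^2\in I$. Therefore
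\[
(\Tr M\Pi)^2=4-2\Tr\bigl((xt)^2\bigr)=\begin{cases}0&\text{if }\ord xt=2,\\4&\text{if }\ord xt=8.\end{cases}
\]
By~\eqref{E:inv}, the matrices in the five rows of the table have determinant $1$ and traces $-1,0,1,0,1$, and their products with $\Pi$ have traces $0,0,0,-2\varepsilon,-2\varepsilon$. So exactly one matrix in row $e$ has the same invariants as $M$.

The changes of basis that preserve $M(t)$ and $M(\varphi)$ are the matrices in $\GL_2(\Q_2)$ commuting with $\Pi$, that is, the elements of $R^\times$. By Lemma~\ref{L:H90}, one of them carries $M$ to the matrix in the table. That matrix is not in $R$, so every automorphism of $H(A)$ is scalar and fixes every line.
\end{proof}

Lemma~\ref{L:fields}, (F3) and Propositions~\ref{P:ab} and~\ref{P:nab} show that every $D(E)$ is in one of the two tables.

\section{Construction of curves}\label{S:curves}

\subsection{Lifts of the supersingular curve}
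Let $C/\F_2$ be the curve $Y^2+Y=X^3$, and let $\pi$ be its Frobenius endomorphism, so that $\pi^2=-2$. Over $\overline{\F}_2$, it is the only supersingular curve and has $24$ automorphisms~\cite[V.4 and III.10.1]{Si}. Consider the elliptic curve over $\Z_2[[T]]$ given by
\[
\cE_T:\ Y^2+TXY+Y=X^3,\qquad \Delta=T^3-27,\qquad j=\frac{T^3(T^3-24)^3}{T^3-27}.
\]
Each $b\in\fm$ gives a lift $\cE_b$ of $C_k$. Put $S=2Y+TX+1$, so that $S^2=4X^3+(TX+1)^2$ and $\omega=dX/S$ is the invariant differential.

Let $\cH=H^1_{dR}(\cE_T/\Z_2[[T]])$, and let $\nabla$ be the Gauss--Manin derivative with respect to $T$. The fibre of $\cH$ at $T=0$ is $\Lambda=H^1_{cris}(C/\Z_2)$, and $H(C_k)_K=\Lambda\otimes K$. Put $h_0=\omega(0)$ and $h_1=(\nabla\omega)(0)$. We call a line in $\Lambda\otimes K$ \emph{small} if it is spanned by $h_0+wh_1$ with $v(w)\geq\frac12$.

\begin{lemma}\label{L:small}
The classes $h_0,h_1$ are a basis of $\Lambda$. For every line $\ell\subset\Lambda\otimes K$, at least one of $\ell$ and $\pi^*\ell$ is small.
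\end{lemma}
\begin{proof}
On $\cE_0$ we have $h_1=-X\,dX/S^3$ and $d(2X^2/S)=X\omega+3X\,dX/S^3$. So $3h_1$ is the class of $X\omega$. The form $X\omega-d(Y/X)$ is regular along the origin, where $Y/X$ has a simple pole. Hence $X\omega$ is an integral class that lifts a generator of $H^1(\cE_0,\cO)$, and $h_0,h_1$ is a basis.

On $\Lambda/2=H^1_{dR}(C/\F_2)$, the map $\pi^*$ kills the differential $h_0$. It is nilpotent because $\pi^2=-2$, and nonzero because $\det\pi^*=2$. Thus $\pi^*h_0\equiv0$ and $\pi^*h_1\equiv h_0$ modulo $2\Lambda$. A line that is not small is spanned by $zh_0+h_1$ with $v(z)>-\frac12$. Both coordinates of $\pi^*(zh_0+h_1)-h_0$ then have valuation greater than $\frac12$, so the image line is small.
\end{proof}

\begin{lemma}\label{L:period}
Put $u_0=\sum_{n\geq0}c_{3n}T^{3n}$ and $u_1=\sum_{n\geq0}c_{3n+1}T^{3n+1}$, where
\begin{equation}\label{E:rec}
c_0=c_1=1,\qquad 27(m+2)(m+3)\,c_{m+3}=(m+1)^2c_m .
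\end{equation}
For $b\in\fm$, these series converge at $b$, and $\ell(\cE_b)$ is spanned by $u_0(b)h_0+u_1(b)h_1$.
\end{lemma}
\begin{proof}
Let $P(T):\cH\to\Lambda\otimes\Q_2[[T]]$ be the Taylor map $\xi\mapsto\sum_m(\nabla^m\xi)(0)\,T^m/m!$. It is $\Z_2[[T]]$-linear and turns $\nabla$ into $d/dT$. It is well known that $P(b)$ converges and is the isomorphism in (F2); we recall the reason. For $q=2^r$, the $q$-power Frobenius $\cE_T\to\cE_{T^q}$ modulo $2$ induces a horizontal map $\Phi(T):H^1_{dR}(\cE_{T^q})\to\cH$, which is invertible after inverting $2$. We have
\[
P(T)=(\pi^*)^r\,P(T^q)\,\Phi(T)^{-1},
\]
since both sides are horizontal and agree at $T=0$. Choose $q$ with $b^q\in4\cO_K$. Then $P(b^q)$ converges and is the crystalline identification of the de Rham cohomologies of the congruent curves $\cE_{b^q}$ and $\cE_0$. So the right side converges at $b$, and its value there is the construction of the isomorphism in~\cite[\S2]{BO}.

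It remains to compute $P(T)\omega$. Differentiating with $X$ held fixed gives
\[
\nabla\omega=-\frac{X(TX+1)}{S^3}\,dX,\qquad \nabla^2\omega=\frac{2X^2(TX+1)^2-4X^5}{S^5}\,dX,
\]
and expanding both sides over the denominator $S^5$ shows that
\[
(T^3-27)\nabla^2\omega+3T^2\nabla\omega+T\omega=d\left(\frac{TX+T^2X^2-18X^3-8TX^4}{S^3}\right).
\]
Hence the coordinates of $P(T)\omega=h_0+Th_1+O(T^2)$ solve $(T^3-27)f''+3T^2f'+Tf=0$. For $f=\sum c_mT^m$, this equation says that $c_2=0$ and that the recursion in~\eqref{E:rec} holds. Thus $P(T)\omega=u_0h_0+u_1h_1$.
\end{proof}

\begin{proposition}\label{P:unique}
Assume that $\sqrt2\in K$, and let $\ell$ be a small line. Up to isomorphism, there is exactly one lift $\cE$ of $C_k$ with $v(j(\cE))\geq6$ and $\ell(\cE)=\ell$.
\end{proposition}
\begin{proof}
We first show that every lift $\cE$ is isomorphic to some $\cE_b$. Choose a Weierstrass equation that reduces to $Y^2+Y=X^3$ under the given identification. The point $(0,0)$ of $C$ has order $3$, so it lifts to the \'etale group $\cE[3]$. Move the lifted point to $(0,0)$ and its tangent to $Y=0$. As the point is a flex, the equation becomes $Y^2+a_1XY+a_3Y=X^3$ with $a_1\in\fm$ and $a_3\in1+\fm$. Rescaling by the cube root of $a_3$ in $1+\fm$ makes $a_3=1$. All these changes reduce to the identity.

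Next, $v(j(\cE_b))$ equals $12v(b)$ if $v(b)<1$, and is at least $12$ otherwise. By Lemma~\ref{L:period}, it therefore suffices to show that for each $w\in\sqrt2\,\cO_K$ the equation $u_1(b)=wu_0(b)$ has exactly one solution $b\in\sqrt2\,\cO_K$.

Let $m\in\{3n,3n+1\}$ with $n\geq1$. By~\eqref{E:rec},
\[
m!\,c_m=27^{-n}\bigl((m-2)(m-5)\cdots(m-3n+1)\bigr)^3 .
\]
Of the $n$ factors in parentheses, at least $\lfloor n/2\rfloor$ are even and at least $\lfloor n/4\rfloor$ are divisible by $4$. Since $v(m!)\leq m-1\leq3n$, we get
\[
v(c_m)+\tfrac{3n}2\ \geq\ 3\lfloor n/4\rfloor-\tfrac32 .
\]
So the left side tends to infinity and is positive for $n\geq4$. It is also positive for $n\leq3$, because $c_3,c_4,c_6,c_7,c_9,c_{10}$ have valuations $-1,0,2,-1,-1,4$. Thus the series $U_0(Z)=u_0(\sqrt2Z)$ and $U_1(Z)=u_1(\sqrt2Z)/\sqrt2$ have coefficients in $\cO_K$ tending to zero, and they reduce to $1$ and $Z$ modulo $\fm$. The series $U_1-(w/\sqrt2)U_0$ therefore reduces to a monic polynomial of degree one. By Hensel's lemma it has exactly one zero in $\cO_K$.
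\end{proof}

\subsection{Descent}

\begin{theorem}\label{T:lift}
Let $A$ be a supersingular $G$-curve and let $\ell\subset H(A)_K$ be a $G$-stable line. Then $(H(A),\ell)\simeq D(E)$ for an elliptic curve $E/\Q_2$ with potentially good reduction.
\end{theorem}
\begin{proof}
After enlarging $K$ and base changing $A$ and $\ell$, we may assume that $\sqrt2\in K$ and that $A=C_k$, with some action $g\mapsto\rho_g$. Let $\tau=1\times\Spec\sigma$, an automorphism of the scheme $C_k$. The absolute Frobenius is $\pi\circ\tau$ and commutes with $\rho_g$, so $\rho_g\circ\pi=\pi\circ(\tau\rho_g\tau^{-1})$. If $A'$ denotes $C_k$ with the action $\tau\rho_g\tau^{-1}$, then $\pi^*$ is an isomorphism from $(H(A),\ell)$ to $(H(A'),\pi^*\ell)$. By Lemma~\ref{L:small} we may therefore assume that $\ell$ is small.

Let $\cE$ be the lift given by Proposition~\ref{P:unique}. For $g\in G$, let $\cE^g$ be its base change along $g:\cO_K\to\cO_K$. Identify the special fibre of $\cE^g$ with $A$ so that the projection $\cE^g\to\cE$ reduces to $\rho_g$. By (F2) we have $\ell(\cE^g)=g\ell=\ell$, and $j(\cE^g)=g(j(\cE))$ has valuation at least $6$. By uniqueness, $\cE\simeq\cE^g$ as lifts. In other words, $\rho_g$ lifts to an automorphism of the scheme $\cE$ that lies over $g$ and preserves the origin.

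Reduction is injective on homomorphisms of elliptic curves, so these lifted automorphisms are unique and form an action of $G$. On the generic fibre this action is a Galois descent datum. It yields an elliptic curve $E/\Q_2$ with good model $\cE$ over $\cO_K$ whose special fibre is the $G$-curve $A$. By (F3), $D(E)\simeq(H(A),\ell)$.
\end{proof}

\subsection{Proof of the converse}\label{SS:converse}
The modules with $a$ odd were realized in Proposition~\ref{P:ord}. By Theorem~\ref{T:lift}, it remains to obtain each of the other unfiltered modules in the tables from a supersingular $G$-curve.

For Table~\ref{Ta:ab}, let $A/\F_2$ be $Y^2+Y=f(X)$ with $f=X^3$, $X^3+X$ or $X^3+X+1$. Its Frobenius endomorphism $\pi_A$ has trace $a=0$, $-2$ or $2$, respectively. Let $x$ act as $1$ if $e=1$, as $-1$ if $e=2$, and as the automorphism $\varepsilon(1-\frac a2\pi_A)$ of order $4$ if $e=4$ and $a=\pm2$. In a basis $e_1,\varphi e_1$, the module $H(A)$ has the required matrices.

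For Table~\ref{Ta:nab}, let $A=C_{\F_4}$. Its Frobenius endomorphism is $-2$, so $A(\F_4)=A[3]$ and all $24$ automorphisms are defined over $\F_4$. They act on $A[3]$ with determinant $1$. They act faithfully, since $\deg(f-1)\leq4<9$ for an automorphism $f$. The semilinear automorphism $\tau$ permutes $A(\F_4)$ as $\pi$ does, with determinant $2$. Hence the group of automorphisms of the scheme $A$ that preserve the origin is $\GL_2(\F_3)$, and the $\F_4$-linear ones form $\SL_2(\F_3)$.

Now let $K$ be of type $e$. By Lemma~\ref{L:groups}, $G$ embeds in $\GL_2(\F_3)$ with $I=G\cap\SL_2(\F_3)$. Composing with inversion makes $A$ a $G$-curve with a faithful action. By Proposition~\ref{P:nab}, $H(A)$ is the unfiltered module in row $e$, for one of the two signs if $e=8,24$. Composing the action of every $g\notin I$ with $-1$ gives a second such $G$-curve and changes the sign of $\Tr(xt\varphi)$. So both signs occur.

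Every module in the tables is thus of the form $D(E)$. The last assertion of Theorem~\ref{T:main} now follows from Propositions~\ref{P:ab} and~\ref{P:nab}, and the proof is complete. \qed

\end{document}
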